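\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tto}{\rightrightarrows}
\DeclareMathOperator{\dpr}{dp-rk}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Int}{Int}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Fact}[Th]{Fact}

\title{A short proof of tameness over dp-minimal uniform structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Simon and Walsberg on the topology of definable sets in dp-minimal structures with a definable uniformity.
The main step is an elementary lemma: a definable set attains its dimension inside an open set of arbitrarily small diameter.
The frontier inequality and generic continuity both follow quickly from this lemma, for arbitrary definable sets and before any cell decomposition is available.
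\end{abstract}

\maketitle

Much of the topology of o-minimal structures survives under the combinatorial hypothesis of dp-minimality.
Simon and Walsberg~\cite{SW} established this for a dp-minimal structure $M$ which carries a definable uniformity, has no isolated points, and in which infinite definable subsets of $M$ have interior.
Examples include the dp-minimal expansions of divisible ordered abelian groups~\cite{Sim11}, and the dp-minimal expansions of fields other than the strongly minimal ones~\cite{Joh18}.

This paper gives a short proof of their theorem under the same hypotheses.
For a nonempty $C$-definable set $A \subseteq M^k$ we show the following.
\begin{enumerate}
\item The naive topological dimension of $A$, its $\acl$-dimension over $C$ and its dp-rank are equal, and this common dimension is definable in families (Proposition~\ref{prop:dim}).
\item The discontinuities of a definable function or correspondence on $A$ form a set of dimension less than $\dim A$ (Proposition~\ref{prop:cont}).
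\item $A$ can be partitioned into finitely many sets, each of which is, after a permutation of coordinates, the graph of a $C$-definable continuous correspondence with open domain (Proposition~\ref{prop:cells}).
\item The frontier of $A$ has dimension less than $\dim A$ (Proposition~\ref{prop:frontier}).
\end{enumerate}
We obtain (1) from one cycle of three inequalities.
We then prove Lemma~\ref{lem:small}, which says that $A$ attains its dimension inside an open set of arbitrarily small diameter, and deduce (4), (2) and (3) in that order.
We quote only the general properties of dp-rank listed in Fact~\ref{fact:dp}.

In \cite{SW} the proof of (1) relies on the analysis of dp-rank in \cite{Sim14}.
Continuity is proven there by treating one variable first and then passing inductively from separate to joint continuity, with auxiliary results on dense and on discrete sets.
The frontier inequality comes last, as it uses (3) to reduce to locally closed sets.
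We need none of these steps.
We do reuse several ideas from that paper: the saturation arguments in its Lemmas 2.2 and 3.5, the listing of the values of a correspondence as a tuple in its Proposition 3.7, the compactness argument in its Proposition 4.1, and the ict-pattern with one row recording a scale in its Proposition 4.3.

Dolich and Goodrick~\cite{DG} and Johnson~\cite{Joh24} studied the same topological hypotheses without dp-minimality.
Johnson develops a dimension theory in that generality, to which our Lemma~\ref{lem:indep} is closely related.
He also proves (3) with disjoint pieces and shows that (4) can fail.
In \cite[Section 1.4]{Joh24} he points out and repairs a gap in \cite{SW} concerning the dependence of $\acl$-dimension on the base.
That issue does not arise below.
Statements stronger than Lemma~\ref{lem:small} were derived from the results of \cite{SW} by Halevi, Hasson and Peterzil~\cite[Section 3.2]{HHP}; see also \cite{CHJ}.
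Our proof of (2) has the same outline as a continuity argument for definable groups in \cite{Joh26}, which combines a directed union with the local dimension of a graph.
What appears to be new is the direct proof of Lemma~\ref{lem:small} and the deduction of (4) from it without continuity or cells.

\section{Conventions and Assumptions}
We keep the setting of \cite{SW}.
Let $\cM$ be a $\kappa$-saturated model of a complete NIP theory in a possibly multi-sorted language $L$, where $\kappa > |L| + \aleph_0$, and let $M$ be its home sort.
Definable sets may involve parameters, and parameter sets have size less than $\kappa$.

A set $A$ has \textbf{dp-rank} at least $n$ if it carries an \textbf{ict-pattern} of depth $n$.
This consists of formulas $\phi_j(x,y_j)$ and tuples $b_{j,i}$, for $1 \leq j \leq n$ and $i < \omega$, such that for every $\eta : \{1,\ldots,n\} \to \omega$ some $a \in A$ satisfies
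$$ \cM \models \phi_j(a, b_{j,i}) \iff i = \eta(j) \qquad \text{for all } i,j. $$
We write $\dpr(a/C)$ for the dp-rank of the set of realizations of $\tp(a/C)$.
We assume that $M$ is \textbf{dp-minimal}, that is, of dp-rank one.
The following properties can be found in \cite[Chapter 4]{Sim15}; the third is due to Kaplan, Onshuus and Usvyatsov~\cite{KOU}.

\begin{Fact}\label{fact:dp}
Let $C$ be a set of parameters and let $a,b$ be finite tuples from $M$.
\begin{enumerate}
\item The dp-rank of a nonempty $C$-definable set is the supremum of $\dpr(x/C)$ over its elements $x$.
\item If $a$ is algebraic over $C$ then $\dpr(a/C) = 0$.
\item $\dpr(ab/C) \leq \dpr(b/C) + \dpr(a/Cb)$.
\end{enumerate}
\end{Fact}

We fix a \textbf{definable uniform structure} on $M$.
This is a definable family $\cB$ of symmetric subsets of $M^2$, called \textbf{entourages}, whose intersection is the diagonal and such that for any $U,U' \in \cB$ some $W \in \cB$ satisfies $W \circ W \subseteq U \cap U'$.
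We name the parameters defining $\cB$ by constants.
By saturation, the intersection of countably many entourages contains an entourage.

Points $x,y \in M^k$ are \textbf{$U$-close} if $(x_i,y_i) \in U$ for all $i$, and $U[x]$ is the set of points $U$-close to $x$.
The sets $U[x]$ form a neighborhood basis at $x$ for a Hausdorff topology on $M^k$, which is the product of the topologies on the factors.
The interior $\Int(X)$, the closure $\cl(X)$ and the \textbf{frontier} $\partial(X) = \cl(X) \setminus X$ are definable over any set defining $X$.
A set is \textbf{$U$-small} if any two of its points are $U$-close.
Every point $x$ has a $U$-small definable open neighborhood, namely $\Int(W[x])$ where $W \circ W \subseteq U$.

Our two remaining assumptions are that $M$ has no isolated points and:
\begin{itemize}
\item[(\textbf{Inf})] a definable subset of $M$ with empty interior is finite.
\end{itemize}
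A \textbf{grid} in $M^d$ is a product of $d$ countably infinite subsets of $M$.
Since there are no isolated points, every nonempty open subset of $M^d$ contains a grid.
The space $M^0$ is a single point, which counts as a grid.

\smallskip
\noindent\textit{From now on $A$ denotes a nonempty $C$-definable subset of $M^k$.}

\section{Dimension}
This section identifies the three dimensions and proves the main lemma.

The \textbf{naive topological dimension} of $A$ is the largest $d$ such that some coordinate projection of $A$ to $M^d$ has nonempty interior.
A \textbf{$C$-basis} of $a \in M^k$ is a shortest subtuple $b$ of $a$ such that $a$ is algebraic over $Cb$, and $\dim(a/C)$ is its length.
The \textbf{$\acl$-dimension} of $A$ over $C$ is the maximum of $\dim(a/C)$ for $a \in A$.
A tuple is \textbf{$C$-independent} if none of its coordinates is algebraic over $C$ and the other coordinates.
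Every $C$-basis is $C$-independent, since otherwise it could be shortened.
We do not assume that $\acl$ satisfies exchange.

\begin{Lem}\label{lem:indep}
If $a \in A$ is $C$-independent then $a \in \Int(A)$.
\end{Lem}

\begin{proof}
We use induction on $k$, for all $C$ at once; the case $k = 0$ is trivial.
The set $A \setminus \Int(A)$ is $C$-definable and has empty interior, so it suffices to show that every $C$-definable set $X$ containing $a$ has nonempty interior.

Write $a = (b,c)$ with $b \in M$.
As $b \notin \acl(Cc)$, there are distinct realizations $b_0, b_1, \ldots$ of $\tp(b/Cc)$.
For each $i$ we have $(b_i,c) \in X$ and $c$ is $Cb_i$-independent, so by induction $\{b_i\} \times U_i[c] \subseteq X$ for some entourage $U_i$.
Let $U$ be an entourage contained in every $U_i$.
The definable set $Y = \{ x \in M : \{x\} \times U[c] \subseteq X \}$ is infinite, so it has interior by (\textbf{Inf}).
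Hence so does $X \supseteq Y \times U[c]$.
\end{proof}

\begin{Prop}\label{prop:dim}
The $\acl$-dimension of $A$ over $C$, the naive topological dimension of $A$ and the dp-rank of $A$ are equal.
In particular the first does not depend on $C$, and all three are definable in families.
\end{Prop}

\begin{proof}
If $a \in A$ and $\pi(a)$ is a $C$-basis of $a$, where $\pi$ is a coordinate projection, then $\pi(A)$ has interior by Lemma~\ref{lem:indep}.
So the $\acl$-dimension is at most the naive dimension.

If a coordinate projection of $A$ to $M^d$ has interior then it contains a grid, and the formulas $x_j = y$ for these $d$ coordinates give an ict-pattern of depth $d$ on $A$.
So the naive dimension is at most the dp-rank.

If $b$ is a $C$-basis of $a \in A$ then Fact~\ref{fact:dp} and dp-minimality give $\dpr(a/C) \leq \dpr(b/C) \leq |b|$.
So the dp-rank is at most the $\acl$-dimension.

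Finally, having interior is a first-order condition, so the naive dimension is definable in families.
\end{proof}

We write $\dim A$ for the common value, and set $\dim \emptyset = -\infty$.
By the proof above, $\dim A \geq d$ if and only if some coordinate projection of $A$ to $M^d$ contains a grid.

\begin{Cor}\label{cor:basic}
\leavevmode
\begin{enumerate}
\item $\dim A = k$ if and only if $A$ has nonempty interior, and $\dim(A \cup B) = \max\{\dim A, \dim B\}$ for definable $B \subseteq M^k$.
\item If a coordinate projection $\pi$ is finite-to-one on $A$ then $\dim \pi(A) = \dim A$.
\item If $a \in A$ and $d = \dim(a/C)$, then $a$ lies in a $C$-definable $F \subseteq A$ on which some coordinate projection to $M^d$ is finite-to-one.
\end{enumerate}
\end{Cor}

\begin{proof}
The first half of (1) is clear for naive dimension and the second for $\acl$-dimension.
In (2), projections do not raise naive dimension, while $\dim(a/C) \leq \dim(\pi(a)/C)$ for $a \in A$ because $a$ is algebraic over $C\pi(a)$.
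For (3), let $\pi(a)$ be a $C$-basis of $a$.
Some $C$-definable $X \subseteq A$ containing $a$ has a finite fiber over $\pi(a)$, say of size $m$.
Let $F$ be the union of the $\pi$-fibers of $X$ of size $m$.
\end{proof}

We come to the main lemma.
The idea is that each coordinate of a point of maximal dimension either can be fixed without lowering the dimension, or belongs to a basis and so can move freely.

\begin{Lem}\label{lem:small}
For every entourage $U$ there is a $U$-small definable open set $O \subseteq M^k$ such that $\dim(A \cap O) = \dim A$.
\end{Lem}

\begin{proof}
Let $d = \dim A$.
It suffices to find, for a given index $j$, a $U$-small definable open $V \subseteq M$ such that
$$ A' = \{ x \in A : x_j \in V \} $$
has dimension $d$.
Indeed, we can then replace $A$ by $A'$, enlarge $C$, go on to the next index, and take for $O$ the product of the $k$ sets found.

Choose $a \in A$ with $\dim(a/C) = d$, and let $V$ be any $U$-small definable open neighborhood of $a_j$.
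If $\dim(a/Ca_j) = d$, then the $Ca_j$-definable set $\{ x \in A : x_j = a_j \} \subseteq A'$ already has dimension $d$.

Otherwise $a$ is algebraic over $C$, $a_j$ and fewer than $d$ further coordinates.
As $\dim(a/C) = d$, these coordinates together with $a_j$ form a $C$-basis $\pi(a)$ of $a$.
By Lemma~\ref{lem:indep}, $\pi(A)$ is a neighborhood of $\pi(a)$ in $M^d$.
Since $\pi$ retains the $j$th coordinate, $\pi(A')$ is cut out of $\pi(A)$ by the open condition $x_j \in V$.
So $\pi(A')$ is also a neighborhood of $\pi(a)$, and $\dim A' = d$.
\end{proof}

\section{The Frontier}
In this section we prove the frontier inequality.
We view part of the frontier as lying finite-to-one over $M^d$ and measure the distance to it along the fibers.
This distance is never zero on $A$, because the fibers are finite.
Lemma~\ref{lem:small} shows that it takes arbitrarily small values, and this gives an extra row in an ict-pattern.

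\begin{Prop}\label{prop:frontier}
$\dim \partial(A) < \dim A$.
\end{Prop}

\begin{proof}
We may assume that $\partial(A)$ is nonempty, of dimension $d$.
Apply Corollary~\ref{cor:basic}(3) to a point of $\partial(A)$ of dimension $d$ over $C$.
This gives a definable $F \subseteq \partial(A)$ of dimension $d$ and a coordinate projection $\pi : M^k \to M^d$ which is finite-to-one on $F$.
Then $\pi(F)$ has interior, and we may assume that $\pi$ is the projection to the first $d$ coordinates.
For $U \in \cB$ let
$$ A_U = \{ x \in A : \text{some } y \in F \text{ with } \pi(y) = \pi(x) \text{ is $U$-close to } x \}. $$
These sets form a definable family and shrink with $U$.
Each $x \in A$ lies outside some $A_U$, since only finitely many $y \in F$ satisfy $\pi(y) = \pi(x)$ and none of them equals $x$.

We claim that $\pi(A_U)$ meets every nonempty definable open $V \subseteq \pi(F)$.
The set $F' = F \cap \pi^{-1}(V)$ has dimension $d$, so Lemma~\ref{lem:small} gives a $U$-small open $O$ with $\dim(F' \cap O) = d$.
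By Corollary~\ref{cor:basic}, the interior $V'$ of $\pi(F' \cap O)$ is a nonempty subset of $V$.
The open set $O \cap \pi^{-1}(V')$ meets $F \subseteq \cl(A)$, so it contains a point $x \in A$.
As $\pi(x) \in V'$, there is $y \in F' \cap O$ with $\pi(y) = \pi(x)$.
Both $x$ and $y$ lie in $O$, so $x \in A_U$.
This proves the claim.

Take a grid $I = I_1 \times \cdots \times I_d$ in the interior of $\pi(F)$.
By saturation there is an entourage $W$ such that, for each $j$, the sets $W[t]$ with $t \in I_j$ are pairwise disjoint.
We now choose entourages $U_0 \supseteq U_1 \supseteq \cdots$, starting with any $U_0$.
Given $U_n$, use the claim to pick, for each $c \in I$, a point $a_{c,n} \in A_{U_n}$ with $\pi(a_{c,n}) \in W[c]$.
As $I$ is countable, we can choose $U_{n+1} \subseteq U_n$ so that $A_{U_{n+1}}$ contains none of these points.
For all $c \in I$, $m,n < \omega$, $j \leq d$ and $t \in I_j$ we then have
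\begin{align*}
(a_{c,n})_j \in W[t] &\iff t = c_j, \\
a_{c,n} \in A_{U_m} \setminus A_{U_{m+1}} &\iff m = n.
\end{align*}
This is an ict-pattern of depth $d+1$ on $A$, so $\dim A > d$.
\end{proof}

\section{Correspondences and Generic Continuity}
In this section we prove generic continuity, on an arbitrary definable domain.

A \textbf{correspondence} $f : A \tto M^l$ assigns to each $x \in A$ a nonempty finite set $f(x) \subseteq M^l$, in such a way that the \textbf{graph} $\{ (x,y) : x \in A,\ y \in f(x) \}$ is definable.
By saturation the sizes $|f(x)|$ are bounded.
If they all equal $m$ we call $f$ an \textbf{$m$-correspondence}; thus definable functions are $1$-correspondences.
Two finite sets are \textbf{$U$-close} if each point of either one is $U$-close to a point of the other.
We call $f$ \textbf{continuous} at $p \in A$ if, for every $U \in \cB$, the sets $f(p)$ and $f(q)$ are $U$-close for all $q \in A$ in some neighborhood of $p$.

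\begin{Prop}\label{prop:cont}
Let $f : A \tto M^l$ be a correspondence and let $B$ be its set of discontinuities.
Then $\dim \cl(B) < \dim A$.
In particular, if $A$ is open then $f$ is continuous on a dense open subset of $A$.
\end{Prop}

\begin{proof}
Let $d = \dim A$.
By Proposition~\ref{prop:frontier} we have $\dim \cl(B) = \dim B$, so suppose for a contradiction that $\dim B = d$.
For $U \in \cB$, let $B_U$ be the set of $p \in A$ every neighborhood of which contains some $q \in A$ with $f(q)$ not $U$-close to $f(p)$.
The sets $B_U$ grow as $U$ shrinks, and their union is $B$.
Some countable subset of $B$ projects onto a grid in $M^d$.
By saturation this subset lies in a single $B_U$, and then $\dim B_U = d$.

Let $m$ bound the sizes $|f(x)|$ and put
$$ G = \{ (x,y_1,\ldots,y_m) : x \in B_U \text{ and } f(x) = \{y_1,\ldots,y_m\} \}, $$
where repetitions among the $y_i$ are allowed.
The projection of $G$ onto $B_U$ is finite-to-one, so $\dim G = d$.
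By Lemma~\ref{lem:small}, $G$ has a $U$-small definable subset of dimension $d$.
Its projection $E \subseteq B_U$ has dimension $d$, and $f(p)$ is $U$-close to $f(q)$ for all $p,q \in E$.
By the definition of $B_U$, every neighborhood of a point of $E$ must therefore meet $A \setminus E$.
In other words $E \subseteq \partial(A \setminus E)$, and Proposition~\ref{prop:frontier} gives the contradiction
$$ d = \dim E < \dim(A \setminus E) \leq d. $$
If $A$ is open then $\cl(B)$ has empty interior, so $A \setminus \cl(B)$ is open and dense in $A$.
\end{proof}

\section{A Decomposition}
It remains to decompose $A$.
A \textbf{$C$-cell} is a subset of $M^k$ which, after a permutation of coordinates, is the graph of a $C$-definable continuous $m$-correspondence $V \tto M^{k-d}$, for some $m \geq 1$, some $0 \leq d \leq k$ and some open $V \subseteq M^d$.
The cases $d = 0$ and $d = k$ give finite sets and open sets respectively.

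\begin{Prop}\label{prop:cells}
$A$ is a finite disjoint union of $C$-cells.
\end{Prop}

\begin{proof}
We use induction on $\dim A$.
By Corollary~\ref{cor:basic}(3) and saturation, $A$ is a finite union of $C$-definable sets, each with a finite-to-one coordinate projection to some $M^d$ with $d \leq \dim A$.
Make these sets disjoint and split each one according to the size of its fibers.
It then suffices to decompose a single nonempty piece.
After a permutation of coordinates, this piece is the graph of a $C$-definable $m$-correspondence $f : D \tto M^{k-d}$ with $D \subseteq M^d$.

Let $D_0$ be the set of points at which $f$ is continuous, and let $V$ be the interior of $D_0$ in $M^d$.
Both sets are $C$-definable.
We have $\dim(D \setminus D_0) < d$ by Proposition~\ref{prop:cont}, and $\dim(D_0 \setminus V) < d$ because $D_0 \setminus V$ has empty interior.
The part of the graph over $V$ is a $C$-cell or is empty.
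The part over $D \setminus V$ has dimension less than $d$ by Corollary~\ref{cor:basic}, so it is empty or the inductive hypothesis applies to it.
\end{proof}

\end{document}
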